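\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\med}{med}

\title{Short Proofs for Tree-Child Orientation and for\\ Tree Containment in $3$-Cuttable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unrooted binary phylogenetic network is \emph{$q$-cuttable} if each of its cycles has $q$ consecutive vertices that are incident with cut-edges. Van Iersel, Jones, Linz, and Zeh introduced these networks as an unrooted counterpart of tree-child networks and proved two main theorems: it is NP-complete to decide whether an unrooted binary network has a tree-child orientation, and \textsc{Unrooted Tree Containment} takes polynomial time on $q$-cuttable networks with $q\geq 3$. We give short proofs of both. For the first, we reduce from a Hamiltonian path problem by replacing each vertex with a $4$-cycle. For the second, we use one exchange argument and a parity computation to write down a single candidate embedding of the tree, so that no recursion or reduction rules are needed. The proofs also show that the first problem is NP-complete for planar networks and that the second can be solved in quadratic time.
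\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. They are rooted when the direction of evolution is known, and unrooted when it is not. Among rooted networks, the tree-child networks~\cite{cardona} are particularly convenient for algorithms. For instance, one can test in polynomial time whether such a network displays a given tree~\cite{locating}. For unrooted networks, the corresponding problem \textsc{Unrooted Tree Containment} is NP-hard in general~\cite{utc}, and so one would like an unrooted class that is equally convenient.

One candidate is the class of unrooted networks that can be oriented as a tree-child network. Its recognition problem, \textsc{Tree-Child Orientation}, belongs to a family of problems introduced by Huber et al.~\cite{huber}. Maeda et al.~\cite{maeda} found necessary conditions for such an orientation to exist, and D\"ocker and Linz~\cite{docker} proved NP-hardness for non-binary networks. Van Iersel, Jones, Linz, and Zeh~\cite[Theorem~4]{source} then settled the binary case by proving it NP-complete. Since then, Schestag and Zeh~\cite{schestag} have obtained faster algorithms for networks of small level. As an alternative class, van Iersel et al.\ proposed the $q$-cuttable networks, and they showed that \textsc{Unrooted Tree Containment} takes polynomial time on these networks when $q\geq 3$~\cite[Theorem~11]{source}. We reprove both theorems of~\cite{source}, without relying on any result of that paper.

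The first half of this paper treats \textsc{Tree-Child Orientation}. The proof in~\cite{source} starts from a restricted form of $3$-SAT and assembles root, clause, and variable gadgets from two smaller gadgets, each of which needs a case analysis. Our only gadget is a $4$-cycle, and we start from Plesn\'ik's theorem on Hamiltonian cycles~\cite{plesnik}. The reduction forces a spanning tree that omits at most one edge at each vertex. Lima et al.~\cite{lima} used the connection between such trees and Hamiltonian paths to prove that destroying all cycles by deleting a matching is NP-hard. Short cycles also constrain the orientations of the gadgets in~\cite{source} and of the ladders in~\cite{maeda}.

The second half treats \textsc{Unrooted Tree Containment}. The algorithm in~\cite{source} splits the network at cut-edges, develops a theory of entangled paths, and recursively applies four reduction rules. We instead read off from the tree how one embedding, if there is any, uses one edge of each cycle. Parity then determines the rest of that embedding. The idea of comparing a chain of the network with the tree goes back to the kernelization in~\cite{utc}, and our exchange argument extends the rerouting behind Reduction Rule~2 of~\cite{source}. The parity argument is a standard fact about the cycle space of a graph.

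\section{Preliminaries}

Our terminology mostly follows~\cite{source}. Let $X$ be a finite set with $|X|\geq 2$. All networks and trees are binary.

\paragraph{Phylogenetic networks.}
An \emph{unrooted phylogenetic network} on $X$ is a connected simple graph $U$ in which the elements of $X$, called \emph{leaves}, have degree~$1$ and all other vertices have degree~$3$. If it has no cycle, it is an \emph{unrooted phylogenetic $X$-tree}. A \emph{cut-edge} is an edge that lies on no cycle, and its \emph{sides} are the two components that remain when it is deleted. The \emph{blobs} of $U$ are the components with more than one vertex that remain when all cut-edges are deleted.

An \emph{image} of an unrooted phylogenetic $X$-tree $T$ in $U$ is a subgraph of $U$ that is a subdivision of $T$, with the same leaf labels. If there is an image, then $U$ \emph{displays} $T$. The \emph{median} $\med_T(x,y,z)$ of three leaves is the vertex common to the three paths between them. The degree-$3$ vertices of an image correspond bijectively to those of $T$, and this bijection preserves medians.

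A \emph{rooted phylogenetic network} is an acyclic digraph without parallel arcs that has one \emph{root}, with in-degree~$0$ and out-degree~$2$, and in which every other vertex is a \emph{leaf}, a \emph{tree vertex}, or a \emph{reticulation}. These have (in-degree, out-degree) equal to $(1,0)$, $(1,2)$, and $(2,1)$, respectively. Every vertex can be reached from the root along a directed path.

\paragraph{Classes of networks and orientations.}
A rooted phylogenetic network is \emph{tree-child} if no vertex other than a leaf has only reticulations as children. A \emph{tree-child orientation} of an unrooted network $U$ is a tree-child network that arises by subdividing one edge of $U$ with the root and directing all edges.

\begin{definition}[\cite{source}]
A \emph{$q$-chain} of an unrooted phylogenetic network is a path on $q$ vertices that is part of a cycle and whose vertices are all incident with cut-edges. The network is \emph{$q$-cuttable} if every cycle contains a $q$-chain.
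\end{definition}

\section{Tree-child orientations}\label{sec:orientation}

This section concerns the following problem.

\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{Tree-Child Orientation}\\
\textbf{Instance.} An unrooted phylogenetic network $U$.\\
\textbf{Question.} Can $U$ be oriented as a tree-child network?}}
\end{center}

We call a chordless $4$-cycle a \emph{square}. An arc \emph{enters} a square if only its head is on the square, and \emph{leaves} the square if only its tail is.

\begin{lemma}\label{l:square}
Let $N$ be a tree-child orientation of $U$, and let $Q$ be a square of $U$ none of whose edges is subdivided by the root. Then exactly one arc enters $Q$, and at most one arc that leaves $Q$ ends in a reticulation.
\end{lemma}

\begin{proof}
Since $N$ is acyclic, we can name the vertices of $Q$ as $w_1,w_2,w_3,w_4$, in cyclic order, so that $w_1$ and $w_3$ are parents of $w_4$. Then $w_4$ is a reticulation. As $N$ is tree-child, $w_1$ and $w_3$ are tree vertices whose only reticulation child is $w_4$, and the child of $w_4$ is not a reticulation. Also, $w_2$ is not a reticulation, since one of its two parents would be $w_1$ or $w_3$. The in-degrees on $Q$ therefore sum to five. Four arcs lie within $Q$, so exactly one enters $Q$. An arc that leaves $Q$ and ends in a reticulation can only start at $w_2$, and $w_2$ has only one neighbor outside $Q$.
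\end{proof}

Plesn\'ik~\cite{plesnik} (see also~\cite[Problem GT38]{gj}) proved that it is NP-complete to decide whether a planar digraph in which each vertex is incident with at most three arcs has a directed Hamiltonian cycle. We may assume that the digraph is loopless and strongly connected and has at least two vertices. Split one vertex into a vertex $s$, which receives its outgoing arcs, and a vertex $t$, which receives its incoming arcs. This preserves planarity, as there are at most three such arcs. Hence the following problem is NP-hard.

\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{Subcubic Hamiltonian Path}\\
\textbf{Instance.} A connected loopless planar digraph $D=(V,A)$ with a unique source $s$ and a unique sink $t$, in which $s$ and $t$ are each incident with at most two arcs and every other vertex is incident with at most three.\\
\textbf{Question.} Does $D$ have a directed Hamiltonian path from $s$ to $t$?}}
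\end{center}

Call an arc of $D$ \emph{forced} if it is the only arc out of its tail or the only arc into its head. A Hamiltonian path from $s$ to $t$ contains every forced arc. We build a network $U_D$ in four steps.

\begin{enumerate}
\item \textbf{Squares.} For each $v\in V$, take a square $Q_v$ with vertices $a_v,b_v,c_v,d_v$ in cyclic order. Assign the arcs incident with $v$ to distinct vertices in $\{a_v,b_v,c_v\}$, in such a way that $b_v$ receives an arc into $v$ if $v\neq s$, and $b_s$ receives no arc.
\item \textbf{Connections.} For each $e\in A$, add an edge between the two vertices to which $e$ is assigned. If $e$ is not forced, subdivide this edge with a vertex $m_e$. Let $P_e$ be the resulting path, which has one or two edges.
\item \textbf{Leaves.} Attach a new leaf to each degree-$2$ vertex except $b_s$. Call the resulting graph $H$.
\item \textbf{Doubling.} Take two disjoint copies of $H$ and join the two copies of $b_s$ by an edge.
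\end{enumerate}

Then $U_D$ is an unrooted phylogenetic network that can be constructed in polynomial time. It is planar, because at most three arcs meet at any vertex of $D$, and so every assignment in Step~1 matches their cyclic order up to a reflection of the square.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,
  v/.style={circle,fill,inner sep=1.6pt},
  ret/.style={rectangle,draw,fill=white,inner sep=2.6pt}]
\node[v,label=above:$w_1$] (w1) at (0,1.2) {};
\node[v,label=above:$w_2$] (w2) at (1.4,1.2) {};
\node[v,label=below:$w_3$] (w3) at (1.4,0) {};
\node[ret,label=below:$w_4$] (w4) at (0,0) {};
\node[ret,label=above:$m_e$] (m) at (3.2,1.2) {};
\node[v,label=below:{leaf}] (l) at (3.2,0.3) {};
\draw[->] (-1.1,1.2) -- (w1);
\draw[->] (w1) -- (w2);
\draw[->] (w2) -- (w3);
\draw[->] (w3) -- (w4);
\draw[->] (w1) -- (w4);
\draw[->] (w4) -- (-1.1,0);
\draw[->] (w3) -- (2.4,0);
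\draw[->] (w2) -- (m);
\draw[->] (4.4,1.2) -- (m);
\draw[->] (m) -- (l);
\end{tikzpicture}
\caption{The orientation of a square $Q_v$ when an arc $e$ incident with $v$ is not on the Hamiltonian path. Reticulations are drawn in white.}
\label{fig:square}
\end{figure}

\begin{theorem}\label{t:hard}
\textsc{Tree-Child Orientation} is NP-complete, even for planar networks.
\end{theorem}

\begin{proof}
A tree-child orientation can be verified in polynomial time, so the problem is in NP. We show that $D$ has a Hamiltonian path from $s$ to $t$ if and only if $U_D$ has a tree-child orientation.

Suppose that $W$ is such a path. Place the root on the edge added in Step~4, and orient both copies of $H$ as follows. Direct each edge at a leaf towards that leaf. If $e$ is on $W$, direct $P_e$ in the same way as $e$. Otherwise $e$ is not forced, and we direct both edges of $P_e$ towards $m_e$.

Each square $Q_v$ is now entered at exactly one vertex $w_1$. At most one arc incident with $v$ is not on $W$. If there is such an arc, let $w_2$ be the vertex of $Q_v$ to which it is assigned. By Step~1, one of $w_1$ and $w_2$ is $b_v$ and the other is $a_v$ or $c_v$, so they are adjacent. If there is no such arc, let $w_2$ be either neighbor of $w_1$ on $Q_v$. Name the remaining vertices $w_3,w_4$ in cyclic order, and use the arcs $(w_1,w_2)$, $(w_2,w_3)$, $(w_3,w_4)$, and $(w_1,w_4)$; see Figure~\ref{fig:square}.

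There is no directed cycle, since there is none within a square and directed paths visit the squares in the order given by $W$. The reticulations are the vertices $w_4$ and the vertices $m_e$ with $e$ not on $W$, and all other vertices apart from the root and the leaves are tree vertices. The children of the root are tree vertices, and each $m_e$ has a leaf as a child. In each square, $w_1$ and $w_2$ have the tree vertices $w_2$ and $w_3$, respectively, as children. By the choice of $w_2$, the children of $w_3$ and $w_4$ outside the square are not reticulations. So the orientation is tree-child.

Conversely, suppose that $U_D$ has a tree-child orientation, and consider a copy of $H$ none of whose edges is subdivided by the root. Every vertex is reachable from the root, so an arc from outside this copy enters $Q_s$ at $b_s$, and all of the copy is reachable from $b_s$. Call $e\in A$ \emph{broken} if $m_e$ exists and is a reticulation, and let $B\subseteq A$ be the set of arcs that are not broken. If $e$ is broken, then $P_e$ is directed out of both of its squares. If $e\in B$, then $P_e$ is a directed path from one of its squares into the other. Since every square is reachable from $b_s$, the digraph $(V,B)$ is connected. By Lemma~\ref{l:square}, no path $P_e$ enters $Q_s$ and exactly one enters each other square. Hence $|B|=|V|-1$.

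Again by Lemma~\ref{l:square}, each vertex of $D$ is incident with at most one broken arc. Forced arcs are never broken. So every vertex other than $s$ has an incoming arc in $B$, and every vertex other than $t$ has an outgoing arc in $B$. As $|B|=|V|-1$, these arcs are unique. Being connected, $(V,B)$ is a directed Hamiltonian path from $s$ to $t$.
\end{proof}

\section{\boldmath Unrooted Tree Containment for $3$-cuttable networks}\label{sec:containment}

We now turn to the second problem.

\begin{center}
\fbox{\parbox{.93\textwidth}{
\textsc{Unrooted Tree Containment}\\
\textbf{Instance.} An unrooted phylogenetic $X$-tree $T$ and an unrooted phylogenetic network $U$ on $X$.\\
\textbf{Question.} Does $U$ display $T$?}}
\end{center}

\begin{theorem}\label{t:containment}
For every $q\geq 3$, \textsc{Unrooted Tree Containment} can be solved in $O(n^2)$ time if $U$ is a $q$-cuttable network with $n$ vertices.
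\end{theorem}

A $q$-cuttable network with $q\geq 3$ is $3$-cuttable, so for the rest of the section we let $U$ be any $3$-cuttable network. In Section~\ref{sec:chains}, we choose $3$-chains that meet all cycles. In Section~\ref{sec:exchange}, we determine which of their edges a suitable image of $T$ uses. In Section~\ref{sec:alg}, we recover that image.

\subsection{Choosing the chains}\label{sec:chains}

Variants of the following elementary facts appear in~\cite{source}.

\begin{lemma}\label{l:basic}
The network $U$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item Both sides of every cut-edge contain a leaf. Hence every image of $T$ contains all cut-edges.
\item A cycle that shares a vertex with a $3$-chain contains that chain.
\item There is a set $\mathcal C$ of pairwise vertex-disjoint $3$-chains such that every cycle contains one of them.
\end{enumerate}
\end{lemma}

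\begin{proof}
Contracting all blobs gives a tree whose edges are the cut-edges of $U$. Each blob contains a cycle and is thus incident with at least three cut-edges. So the degree-$1$ vertices of this tree are the elements of $X$, and (i) follows. A vertex of a $3$-chain has only two edges that are not cut-edges, and every cycle through the vertex uses both. This gives (ii). For (iii), as long as some cycle is disjoint from all chains chosen so far, choose a $3$-chain on that cycle. At the end, every cycle meets a chosen chain and, by (ii), contains it.
\end{proof}

Fix such a set $\mathcal C$. We call the two edges of a chain in $\mathcal C$ its \emph{links}. For each vertex $v$ of a chain in $\mathcal C$, let $X_v$ be the set of leaves that are separated from $v$ by the cut-edge at $v$, and fix a leaf $x_v\in X_v$.

\subsection{The links of an image}\label{sec:exchange}

For a link $e=\{u,v\}$, let
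\[
\beta(e)=\bigl|\{\med_T(x_u,x_v,y): y\in X\setminus(X_u\cup X_v)\}\bigr|.
\]
This is the number of places at which leaves outside $X_u\cup X_v$ branch off the path from $x_u$ to $x_v$ in $T$. It can be computed without knowing an image.

\begin{lemma}\label{l:count}
Let $S$ be an image of $T$, let $e=\{u,v\}$ be a link, and let $P$ be the path between $u$ and $v$ in $S$. Then exactly $\beta(e)$ vertices of $P$, ends included, have degree~$3$ in $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(i), $S$ contains the cut-edges at $u$ and $v$. The path from $x_u$ to $x_v$ in $S$ extends $P$ across these two cut-edges. So the leaves that branch off this path at a vertex of $P$ are precisely those outside $X_u\cup X_v$. Some leaf branches off at a given vertex of $P$ if and only if that vertex has degree~$3$ in $S$.
\end{proof}

\begin{lemma}\label{l:exchange}
If $U$ displays $T$, then some image of $T$ contains exactly those links $e$ for which $\beta(e)\leq 2$.
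\end{lemma}

\begin{proof}
Let $S$ be an image with as many links as possible. By Lemma~\ref{l:count}, every link $e$ in $S$ has $\beta(e)\leq 2$. Suppose that $S$ omits a link $e$ with $\beta(e)\leq 2$. By symmetry, we may assume that $e=\{v_1,v_2\}$ for a chain $(v_1,v_2,v_3)$ in $\mathcal C$.

Let $P$ be the path from $v_2$ to $v_1$ in $S$. Then $P+e$ is a cycle, so the second vertex of $P$ is $v_3$ by Lemma~\ref{l:basic}(ii). Since $S$ contains all cut-edges and $P$ contains none,
\begin{equation}\label{eq:inner}
\text{every inner vertex of $P$ that lies on a chain has degree $3$ in $S$.}
\end{equation}
In particular, $v_3$ has degree~$3$ in $S$, whereas $v_1$ and $v_2$ have degree~$2$. By Lemma~\ref{l:count}, at most one further vertex of $P$ has degree~$3$ in $S$. Let $z$ be this vertex if it exists, and let $z=v_1$ otherwise. Let $R$ be the subpath of $P$ from $v_3$ to $z$. Obtain $S'$ from $S+e$ by deleting the edges and inner vertices of $R$; see Figure~\ref{fig:exchange}.

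The graph $S+e$ consists of the cycle $P+e$ with one subtree attached at each of $v_1,v_2,v_3,z$, in this cyclic order. If $z=v_1$, there are three subtrees, and both $S$ and $S'$ join them at a single degree-$3$ vertex. If $z\neq v_1$, there are four subtrees, and both $S$ and $S'$ pair the one at $v_2$ with the one at $v_3$, and the one at $z$ with the one at $v_1$. In either case, $S'$ is an image of $T$.

By~\eqref{eq:inner}, no inner vertex of $R$ lies on a chain, so a link in $R$ would have to be $\{v_3,z\}$. But the chains in $\mathcal C$ are disjoint, so the only link at $v_3$ is $\{v_2,v_3\}$. Thus $R$ contains no link, and $S'$ has more links than $S$, a contradiction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,v/.style={circle,fill,inner sep=1.6pt}]
\foreach \sh in {0,6}{
  \begin{scope}[xshift=\sh cm]
  \node[v,label=left:$v_1$] at (0,1.1) {};
  \node[v,label=below:$v_2$] at (1.3,1.1) {};
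  \node[v,label=right:$v_3$] at (2.6,1.1) {};
  \node[v,label=below right:$z$] at (1.3,0) {};
  \draw (0,1.1) -- (0,1.6) -- (-0.25,2) -- (0.25,2) -- (0,1.6);
  \draw (1.3,1.1) -- (1.3,1.6) -- (1.05,2) -- (1.55,2) -- (1.3,1.6);
  \draw (2.6,1.1) -- (2.6,1.6) -- (2.35,2) -- (2.85,2) -- (2.6,1.6);
  \draw (1.3,0) -- (1.3,-0.5) -- (1.05,-0.9) -- (1.55,-0.9) -- (1.3,-0.5);
  \draw (1.3,1.1) -- (2.6,1.1);
  \draw (0,1.1) to[out=-90,in=180] (1.3,0);
  \node at (0.65,1.35) {$e$};
  \node at (2.6,0.2) {$R$};
  \end{scope}
}
\draw[dotted] (0,1.1) -- (1.3,1.1);
\draw (2.6,1.1) to[out=-90,in=0] (1.3,0);
\draw (6,1.1) -- (7.3,1.1);
\draw[dotted] (8.6,1.1) to[out=-90,in=0] (7.3,0);
\end{tikzpicture}
\caption{The images $S$ (left) and $S'$ (right) in the proof of Lemma~\ref{l:exchange} when $z\neq v_1$. Curves are paths, triangles are subtrees, and dotted parts are omitted from the image.}
\label{fig:exchange}
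\end{figure}

\subsection{Algorithm}\label{sec:alg}

For leaves $x\neq y$, an \emph{$\{x,y\}$-join} is a set $J$ of edges of $U$ such that $x$ and $y$ are the only vertices incident with an odd number of edges in $J$. The edge set of a path from $x$ to $y$ is an example.

\begin{lemma}\label{l:parity}
Let $F$ be a set of edges such that $U-F$ is a forest, and let $F'\subseteq F$. There is at most one $\{x,y\}$-join $J$ with $J\cap F=F'$, and in $O(n)$ time we can find it or determine that there is none.
\end{lemma}

\begin{proof}
Initially, the undecided edges are those of the forest $U-F$. While some edge is undecided, some vertex is incident with exactly one undecided edge, and the parity required at that vertex dictates whether the edge is in $J$. Once all edges are decided, check the parity at every vertex.
\end{proof}

Algorithm~\ref{alg} puts one link of each chain into a set $F$. It predicts which edges of $F$ lie on the path from a fixed leaf $x$ to each other leaf, and completes these paths by Lemma~\ref{l:parity}.

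\begin{algorithm}[ht]
\caption{Tree containment for $3$-cuttable networks}\label{alg}
\KwData{An unrooted phylogenetic $X$-tree $T$ and a $3$-cuttable network $U$ on $X$.}
Compute $\mathcal C$, the leaves $x_v$, and $\beta(e)$ for each link $e$, and set $F\gets\emptyset$\;
\ForEach{chain $(v_1,v_2,v_3)$ in $\mathcal C$}{
  \eIf{the chain has a link $e$ with $\beta(e)\geq 3$}{
    add one such link $e$ to $F$, and leave $f(e)$ undefined\;
  }{
    add $e=\{v_1,v_2\}$ to $F$\;
    $f(e)\gets$ the first edge of the path in $T$ from $\med_T(x_{v_1},x_{v_2},x_{v_3})$ to $x_{v_1}$\;
  }
}
Fix a leaf $x\in X$\;
\ForEach{$y\in X\setminus\{x\}$}{
  $F_y\gets\{e\in F: f(e)\text{ is defined and lies on the path from $x$ to $y$ in $T$}\}$\;
  $J_y\gets$ the $\{x,y\}$-join with $J_y\cap F=F_y$ (return \textsc{No} if there is none)\;
}
\KwRet{\textsc{Yes} if the edges in $\bigcup_y J_y$ form an image of $T$, and \textsc{No} otherwise}\;
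\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:containment}]
By Lemma~\ref{l:basic}(iii), every cycle contains an edge of $F$. So $U-F$ is a forest and Lemma~\ref{l:parity} applies. The algorithm returns \textsc{Yes} only if it has found an image of $T$.

Conversely, suppose that $U$ displays $T$, and let $S$ be an image as in Lemma~\ref{l:exchange}. Let $e\in F$ be the link taken from the chain $(v_1,v_2,v_3)$. If $f(e)$ is undefined, then $e$ is not in $S$. Otherwise, $S$ contains both links and all three cut-edges of the chain. Then $v_2$ is the median of $x_{v_1},x_{v_2},x_{v_3}$ in $S$, and $e$ is the first edge on the path from $v_2$ to $x_{v_1}$. So $e$ lies on the path of $S$ that subdivides $f(e)$. It follows that, for each $y$, the path from $x$ to $y$ in $S$ meets $F$ exactly in $F_y$. By Lemma~\ref{l:parity}, its edge set is $J_y$. The union of these paths is $S$, and the algorithm returns \textsc{Yes}.

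Both $U$ and $T$ have $O(n)$ edges, and the cut-edges of $U$ can be found in $O(n)$ time. There are $O(n)$ chains in $\mathcal C$. Finding one of them, together with its sets $X_v$ and its values of $\beta$ and $f$, takes a constant number of traversals of $U$ and $T$. Each of the $O(n)$ sets $J_y$ takes $O(n)$ time. The final test suppresses degree-$2$ vertices and compares two leaf-labeled trees, which takes $O(n^2)$ time at most. So the total running time is $O(n^2)$.
\end{proof}

\section{Discussion}

We have reproved the two main theorems of~\cite{source}, each in a slightly stronger form. The table compares the arguments.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{2.7cm}p{5.8cm}p{5.6cm}}
\toprule
\textbf{Problem} & \textbf{Proof in~\cite{source}} & \textbf{Proof given here}\\
\midrule
\textsc{Tree-Child Orientation} & Root, clause, and variable gadgets, built from connection and reticulation gadgets & One square per vertex and a count of arcs; also covers planar networks\\
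\textsc{Unrooted Tree Containment} & Splitting at cut-edges, entangled paths, and four reduction rules & One exchange and a parity computation; takes $O(n^2)$ time\\
\bottomrule
\end{tabular}
\end{center}

Two questions are not addressed here. First, can the running time in Theorem~\ref{t:containment} be made linear? Second, what is the complexity of \textsc{Unrooted Tree Containment} for $2$-cuttable networks? Our method does not apply to them, since it needs the third vertex of a chain both in Lemma~\ref{l:exchange} and to locate the edge $f(e)$ in $T$.

\end{document}
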